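# External rays land uniformly over the space of polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each degree there is a single set of angles, of Hausdorff dimension zero, outside which the external rays of all polynomials land. For each remaining angle the rate of landing is Hölder, uniformly on bounded sets of polynomials. Hence the landing point moves Hölder continuously over the whole connectedness locus, through all its bifurcations. As an application, we describe the limit of the holomorphic motion of Cantor Julia sets along every parameter ray of the Mandelbrot set. Along a landing ray, the motion converges off a set of dimension zero, and almost every point arrives with finite speed. The convergence is uniform exactly when the limiting Julia set is a dendrite.

## 1. Introduction

### Previous results

Outside the Mandelbrot set $\mathcal M$, the Cantor Julia set $J_c$ of $f_c(z)=z^2+c$ moves holomorphically. What becomes of this motion as $c$ tends to a point $\hat c\in\partial\mathcal M$?

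Atela and Kriete [AK] studied parameter rays of strictly preperiodic angle. Chen and Kawahira [CK1] proved that along a ray landing at a semi-hyperbolic parameter the motion converges uniformly, at the rate $O(|c-\hat c|^{1/2})$. The angles of these rays are non-recurrent and have measure zero. In [CK2] they treated the approach to a parabolic parameter from inside a hyperbolic component.

The underlying question is how the landing point of a dynamic ray depends on the polynomial. Three kinds of results are known.

- **One polynomial.** If the Julia set is connected, the rays have finite length outside a set of angles of capacity zero (Beurling; see [Po]). This set depends on the polynomial.
- **Rational angles.** A periodic ray landing at a repelling point is stable [DH, GM]. Stability can fail at parabolic points; see [PZ, Wa].
- **Typical parameters.** Almost every parameter ray of $\mathcal M$ lands at a Collet–Eckmann parameter [GSw, Sm]. The exceptional angles have dimension zero [Sm].

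I know of no earlier result, even in degree two, that controls a typical ray for all polynomials at once. We prove such a result with no assumption on critical orbits, neutral cycles or local connectivity.

### New results

Fix $d\ge2$. Let $\mathcal P$ be the space of monic centered polynomials of degree $d$, with the maximum norm on coefficients. Let $\mathcal C\subset\mathcal P$ be the connectedness locus, which is compact.

For $f\in\mathcal P$, let $K_f$ be the filled Julia set, $G_f$ the Green function, and $G_f^*$ the maximum of $G_f$ on the critical points. The inverse Böttcher map $\psi_f(\zeta)\sim e^\zeta$ is defined for $\operatorname{Re}\zeta>G_f^*$. It is holomorphic in $(f,\zeta)$ and injective modulo $2\pi i$, and
$$f(\psi_f(\zeta))=\psi_f(d\zeta),\qquad G_f(\psi_f(\zeta))=\operatorname{Re}\zeta .$$

A *ray of angle* $t\in\mathbb R/\mathbb Z$ is a continuous curve $\gamma:(0,\infty)\to\mathbb C$ such that
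$$f^k(\gamma(s))=\psi_f\big(d^k(s+2\pi it)\big)\quad\text{whenever } k\ge0,\ d^ks>G_f^* .$$
For $f\in\mathcal C$ this is the usual external ray. For $f\notin\mathcal C$ the definition includes all smooth and all broken rays. We write $\gamma(0)$ for the landing point, if it exists.

**Theorem A (uniform landing).** *There is a set $E\subset\mathbb R/\mathbb Z$ of Hausdorff dimension zero, depending only on $d$, with the following property. For every $t\notin E$ and every bounded $\mathcal B\subset\mathcal P$ there are $C,\beta>0$ such that*
$$\operatorname{length}\gamma((0,s])\le Cs^\beta\qquad(0<s\le1)$$
*for every $f\in\mathcal B$ and every ray $\gamma$ of $f$ of angle $t$.*

The set $E$ is necessarily residual, so "dimension zero" cannot be improved to "countable". Indeed, take $f\in\mathcal C$ with a parabolic point, and fix $N$. The angles for which $|\gamma(s)-\gamma(s')|>s^{1/N}$ for some $0<s'<s<1/N$ form an open set. This set is dense, because it contains the angles of all iterated preimages of the parabolic point.

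**Theorem B (motion through bifurcations).**

1. *For every $t\notin E$ there are $C,\beta>0$ such that, if $f\in\mathcal C$, $g\in\mathcal P$, $\|f-g\|\le1$, and $\gamma_f,\gamma_g$ are rays of angle $t$ for $f$ and $g$, then*
$$\sup_{0\le s\le1}|\gamma_f(s)-\gamma_g(s)|\le C\|f-g\|^\beta .$$
*In particular, $f\mapsto\gamma_f(0)$ is Hölder continuous on all of $\mathcal C$.*
2. *For every $f\in\mathcal C$ and almost every $t$, with $z=\gamma_f(0)$,*
$$\gamma_g(0)=z-\sum_{j\ge0}\frac{(g-f)(f^j(z))}{(f^{j+1})'(z)}+o(\|g-f\|)\qquad\text{as } g\to f \text{ in } \mathcal P .$$

Every ergodic measure of positive entropy for $t\mapsto dt$ gives zero mass to sets of dimension zero. It therefore induces an invariant measure on every connected Julia set, depending continuously on $f\in\mathcal C$.

Now let $d=2$. Give $\Sigma=\{0,1\}^{\mathbb N}$ the usual metric and the fair Bernoulli measure. For $c$ on the parameter ray $\mathcal R(\theta)$, let $h_c:\Sigma\to J_c$ be the coding homeomorphism (see §7). The curves $c\mapsto h_c(\omega)$ are the trajectories of the holomorphic motion.

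**Theorem C (all parameter rays).** *Let $\theta$ be any angle, and let $\hat c\in\partial\mathcal M$ be any accumulation point of $\mathcal R(\theta)$.*

1. *For every $\omega$ outside a set of Hausdorff dimension zero, there are $h(\omega)\in J_{\hat c}$ and $\beta>0$ such that $h_c(\omega)=h(\omega)+O(|c-\hat c|^\beta)$ as $c\to\hat c$ in $\mathcal R(\theta)$.*
2. *For almost every $\omega$,*
$$\frac{h_c(\omega)-h(\omega)}{c-\hat c}\longrightarrow-\sum_{j\ge1}\frac1{(f_{\hat c}^j)'(h(\omega))}\in\mathbb C .$$
3. *Suppose $\mathcal R(\theta)$ lands at $\hat c$. Then $h_c$ converges uniformly on $\Sigma$ if and only if $J_{\hat c}$ is a dendrite. The limit is then a continuous semiconjugacy onto $J_{\hat c}$.*

Part 3 determines exactly when the uniform convergence theorem of [CK1] holds. By [Sm] and [GSm], it holds for all $\theta$ outside a set of dimension zero. Part 2 shows that the derivative formula of [CK1] survives almost everywhere at each such boundary parameter.

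We do not prove that every parameter ray lands, and the exponents $\beta$ are not explicit.

### Method

Along a ray with a long tail, there are points of potential about $d^{-n}$ at distance at least $e^{-\alpha n}$ from $K_f$, with $\alpha$ small. We show that the first $n$ digits of the angle can then be described with only $\varepsilon n$ bits.

Section 3 proves that the whole forward orbit of such a point stays fairly far from $K_f$. This makes the orbit stable under fairly large perturbations of $f$, so a coarse approximation of $f$ is enough (§4). Section 5 recovers the digits by following rays back towards infinity.

## 2. Boxes

Fix a closed ball $\mathcal B\subset\mathcal P$ containing the $1$-neighborhood of $\mathcal C$. In §§2–5 all polynomials lie in $\mathcal B$. Constants $C$ and the symbols $O$ and $\asymp$ depend only on $d$ and $\mathcal B$, unless stated otherwise. Put
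$$T=100d\,\big(1+\max_{f\in\mathcal B}G_f^*\big),\qquad s_k=Td^{-k},\qquad r_f(z)=\operatorname{dist}(z,K_f).$$

By compactness, $r_f\ge 1/C$ on $\{G_f\ge T\}$. If $0<d^kG_f(z)\le4dT$, Harnack's inequality shows that $f^k$ is uniformly bounded on $D(z,r_f(z)/2)$. Cauchy's estimate then gives
$$|(f^k)'|\le C/r_f(z)\quad\text{on } D(z,r_f(z)/4).\tag{1}$$

Let $Q_\tau=\{T/2\le\operatorname{Re}\zeta\le dT,\ |\operatorname{Im}\zeta-\tau|\le2\}$. A *box of level* $k$ is a component of $f^{-k}(\psi_f(Q_\tau))$ for some $\tau$. For every ray, the arc $\gamma([s_k,s_{k-1}])$ lies in a box of level $k$.

**Lemma 1.** *There is $C_0\ge e$ such that every box $X$ and every ray $\gamma$ satisfy*
$$\operatorname{diam}X\le C_0\min_Xr_f,\qquad \max_Xr_f\le C_0\min_Xr_f,$$
$$\operatorname{length}\gamma([s_k,s_{k-1}])\le C_0\,r_f(\gamma(s_k)),\qquad r_f(\gamma(s_k))\ge C_0^{-k-1}.$$

*Proof.* Let $Q'=\{T/4<\operatorname{Re}\zeta<2dT,\ |\operatorname{Im}\zeta-\tau|<3\}$, and let $V$ be the component of $f^{-k}(\psi_f(Q'))$ containing $X$. It is simply connected and disjoint from $K_f$. The potential varies on $V$ by a factor at most $8d\le d^4$, so each critical point lies in at most four of the sets $f^j(V)$. In Riemann coordinates, $f^k|_V$ is therefore a Blaschke product $B$ of bounded degree.

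For $\lambda<1$, the set $\{|B|\le\lambda\}$ is covered by the pseudohyperbolic discs of radius $\lambda^{1/\deg B}$ about the zeros of $B$. Hence $X$ has bounded hyperbolic diameter in $V$.

Normalize the Riemann map $\mathbb D\to V$ at any $z\in X$. By Koebe's theorems, its derivative is at most $Cr_f(z)$ on a disc containing the preimage of $X$. This proves the first inequality. The second follows because $r_f$ is $1$-Lipschitz.

The ray arc lies in the preimage under $B$ of a hyperbolic geodesic, namely the symmetry axis of $Q'$. This preimage is contained in a real algebraic curve of bounded degree, which has bounded length in $\mathbb D$ by Crofton's formula. This proves the third inequality. The fourth follows from the second by induction. ∎

## 3. Distances to the Julia set cannot collapse

**Theorem D.** *For every $\eta>0$ there is $\alpha>0$ such that, for all large $n$, all $f\in\mathcal B$, all $z\in\mathbb C$ and all $0\le m\le n$,*
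$$r_f(z)\ge e^{-\alpha n}\quad\Longrightarrow\quad r_f(f^m(z))\ge e^{-\eta n}.$$

The guiding idea is that too much contraction would make an iterate map a disc into itself. It comes from Przytycki [Pr] and Levin–Przytycki–Shen [LPS]; see also [We]. Here we must handle several interacting critical points, uniformly in $f$.

### 3.1. Notation

We may assume $0<G_f(f^m(z))<T$. Then $z$ lies in a box $X$ of some level $k>m$.

The set $f^k(X)=\psi_f(Q_\tau)$ contains boundedly many postcritical points, so it contains a round disc $\Delta$ of definite radius that is free of them. Choose $z_0\in X$ with $f^k(z_0)$ the center of $\Delta$, and put $z_j=f^j(z_0)$. By Lemma 1, $r_f(z_j)\asymp r_f(f^j(z))$.

For $j\le m$, the pullback of $\Delta$ to $z_j$ is univalent and contains no critical point and no point of $K_f$. Put $\rho_j=c_0/|(f^{k-j})'(z_j)|$, with $c_0>0$ a small constant. Koebe's theorem and (1) give
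$$\rho_j\asymp r_f(f^j(z)),\qquad \rho_{j+1}=|f'(z_j)|\rho_j,\qquad \rho_j\le\delta_j:=\min\{\operatorname{dist}(z_j,\operatorname{Crit}f),\,1/e\}.$$
Define
$$a_j=-\log\rho_j,\qquad b_j=-\log\delta_j\ge1,\qquad u_j=a_j-b_j\ \ (j<m),\qquad u_m=a_m .$$

Choose $L\ge1$ so that $|f'(w)|\le e^L\min\{1,\operatorname{dist}(w,\operatorname{Crit}f)\}$ on a fixed disc containing the $1$-neighborhood of every set $\{G_f\le T\}$. Since also $|f'(z_j)|\ge\delta_j^{d-1}$, we have
$$0\le u_j\le a_j,\qquad a_{j+1}\ge a_j-L,\qquad u_{j+1}\le u_j+d\,b_j .\tag{2}$$

Label the critical points $1,\dots,d-1$. The *type* of $j$ is the label of a chosen critical point nearest to $z_j$.

A *trap* is a disc that contains some $z_i$ and is mapped into itself by an iterate of $f$. There are no traps, since the orbit escapes.

**Lemma 2** (cf. [Pr]). *If $i<i'$ have the same type and $b_i,b_{i'}\ge b\ge5$, then $i'-i\ge b/(2L)$.*

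*Proof.* Let $c$ be the common critical point, $D=D(c,2e^{-b})$ and $q=i'-i$. If $q<b/(2L)$, then $\operatorname{diam}f^q(D)\le8e^{qL-2b}<e^{-b}$. As $z_{i'}\in f^q(D)$, the disc $D$ is a trap. ∎

### 3.2. Following a disc

Given a time $i$ and a real number $x_i$, define for $j\ge i$
$$R_j=e^{x_j+u_i-a_j},\qquad x_{j+1}=x_j+(d-1)\log\big(1+e^{x_j+u_i-u_j}\big).\tag{3}$$
For $j<m$ we have $R_j/\delta_j=e^{x_j+u_i-u_j}$. On $D(z_j,R)$ we have $|f'|\le|f'(z_j)|(1+R/\delta_j)^{d-1}$. Therefore
$$f^{j-i}\big(D(z_i,R_i)\big)\subset D(z_j,R_j),\qquad R_i=e^{x_i}\delta_i .$$

**Lemma 3.** *For each $P\ge1$ there is $M\ge1$ such that the following holds for all large $b$. Suppose $i<i'\le\min\{m,i+Pb\}$, $1\le x_i\le b/(4M)$, and*
$$a_j-u_i\ge b,\qquad u_j-u_i\ge-x_i\qquad(i\le j<i').$$
*Then $x_{i'}\le Mx_i$.*

*Proof.* By Lemma 2, at most $N=(d-1)(4LP+1)$ times $j\in[i,i')$ have $b_j\ge b/2$. Since $x_j\ge x_i\ge1$, formula (3) gives $x_{j+1}\le3d\,x_j$ at these times.

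At all other times $u_j-u_i\ge b/2$. Thus $x_{j+1}\le(1+de^{-b/4})x_j$, provided $x_j\le b/4$. For large $b$, the product of at most $Pb$ such factors is at most $2$. The lemma follows by induction, with $M=2(3d)^N$. ∎

Fix $0<\sigma<1$ and $v\le m$. Call $i<v$ a *record* if
$$u_j-u_i\ge\sigma(j-i)\qquad(i\le j\le v).$$

**Lemma 4.** *There is $A=A(\sigma)$ such that*
$$u_v\le u_0+\sigma v+A\max\{b_i: i\text{ is a record}\},$$
*where the maximum of the empty set is $0$.*

*Proof.* The function $j\mapsto\min_{j\le j'\le v}(u_{j'}-\sigma j')$ can increase from $j$ to $j+1$ only if $j$ is a record. By (2), it then increases by at most $d\,b_j$. Hence
$$u_v\le u_0+\sigma v+d\sum_{\text{records}}b_i .$$
It remains to bound this sum by a multiple of its largest term.

Choose $H\ge1$ with $de^{1-H}\le1-e^{-\sigma}$. Start (3) at a record $i$, and suppose $x_p\le\sigma(p-i)-H$ for some $p\in[i,v)$. Induction on $j$ gives
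$$x_j\le x_p+1,\qquad R_j/\delta_j\le e^{1-H-\sigma(j-p)}\qquad(p\le j<v).\tag{4}$$

Take $M$ from Lemma 3 with $P=1$, and put $\kappa=\sigma/(32ML)$. Let $B_0=B_0(\sigma)$ be large.

*Records with $b_i>B_0$.* We claim that every later record $i'$ of the same type has $b_{i'}<(1-\kappa)b_i$.

Suppose not. By Lemma 2, $i'\ge p:=i+\lfloor b_i/(4L)\rfloor$. Start (3) with $x_i=2\kappa b_i$. For $i\le j\le p$ we have $a_j-u_i\ge b_i-L(j-i)\ge b_i/2$. Lemma 3, with $b=b_i/2$, gives
$$x_p\le\sigma b_i/(16L)\le\sigma(p-i)-H .$$
By (4), $R_{i'}\le\delta_{i'}\le e^{-(1-\kappa)b_i}$. Also $|z_{i'}-z_i|\le2e^{-(1-\kappa)b_i}$. Since $R_i=e^{-(1-2\kappa)b_i}\ge3e^{-(1-\kappa)b_i}$, the disc $D(z_i,R_i)$ is a trap. This proves the claim.

Summing geometric series, these records contribute at most $(d-1)\kappa^{-1}\max b_i$.

*Records with $b_i\le B_0$.* Start with $x_i=-H$, so that $R_i\ge e^{-H-B_0}$. By (4) with $p=i$, we have $R_j\le R_i/2$ whenever $i+(B_0+1)/\sigma\le j<v$. As there are no traps, $|z_j-z_i|\ge R_i/2$ for these $j$. The orbit lies in a fixed bounded set, so the number of such records is bounded in terms of $\sigma$.

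Since every $b_i\ge1$, the lemma follows. ∎

### 3.3. Proof of Theorem D

Suppose the theorem fails. After decreasing $\eta$, we obtain a sequence of polynomials and orbits as above, with $n\to\infty$ and
$$m\le n,\qquad a_0=o(n),\qquad a_m\ge\eta n .$$
We may take $m$ to be the first time at which $a_m\ge\eta n$.

Fix a free ultrafilter on the index set of this sequence. All limits and all statements below are taken along it. A *time* now means a sequence of times, one in each orbit. Two times are identified if they agree along the ultrafilter. Times are then totally ordered, and each has a well-defined type.

Call a time $i<m$ a *gate* if
$$\lim\frac1n\min_{i\le j\le m}(a_j-u_i)>0,\qquad \lim\frac1n\min_{i\le j\le m}(u_j-u_i)=0 .$$
Its *depth* $\lim b_i/n$ is positive, as one sees by taking $j=i$.

**Step 1: there is no infinite decreasing sequence of gates.**

Let $i<i'$ be gates of the same type, and suppose $i'$ has strictly greater depth. Start (3) with
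$$x_i=2+\max_{i\le j\le m}(u_i-u_j)=o(n).$$
Apply Lemma 3 with $b=\varepsilon n$ and $P=1/\varepsilon$, for a small fixed $\varepsilon$. It gives $x_{i'}=o(n)$, so $R_{i'}\le\delta_{i'}e^{o(n)}\le\delta_i$. Since $|z_{i'}-z_i|\le2\delta_i$ and $R_i\ge e^2\delta_i$, we have a trap.

Thus, among gates of one type, an earlier gate is at least as deep as a later one. An infinite decreasing sequence would contain infinitely many gates of one type with depths bounded below. By Lemma 2 they would be separated by a fixed positive multiple of $n$. This is impossible in $[0,n]$.

**Step 2: we may assume that every gate $i$ has $\lim u_i/n>0$.**

Otherwise, Step 1 gives an earliest gate $i_*$ with $u_{i_*}=o(n)$. Shorten the orbits by taking $i_*$ as the new $m$, and again set $u_m=a_m$. We still have $\lim a_m/n>0$, and Step 1 applies to the shortened orbits.

Suppose $i$ is a gate of the shortened orbits with $u_i=o(n)$. Then $a_j/n$ is bounded below by a positive constant on $[i,i_*]$, and also from $i_*$ to the old endpoint. Since all $u_j\ge0$, the time $i$ is a gate of the original orbits. This contradicts the choice of $i_*$.

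**Step 3: if $v=m$ or $v$ is a gate, then there is a gate $i<v$.**

Choose $0<\sigma<\min\{1,\lim u_v/n\}$. Since $u_0=o(n)$, Lemma 4 gives a record $i<v$ with $\lim b_i/n>0$. For $i\le j\le v$ we have $u_j\ge u_i$ and
$$a_j-u_i\ge\max\{\sigma(j-i),\ b_i-L(j-i)\}\ge\sigma b_i/(2L).$$
If $v<m$, the two gate conditions on $[v,m]$ pass from $v$ to $i$, because $u_i\le u_v$. Hence $i$ is a gate.

Repeating Step 3 contradicts Step 1. ∎

## 4. Stability and routes

**Lemma 5.** *For every $\Lambda>0$ there is $\alpha_1>0$ such that the following holds for large $n$. Suppose*
$$\|f-g\|\le e^{-4\Lambda n},\qquad 0\le k\le n,\qquad s_k/4\le G_f(z)\le4ds_k,\qquad r_f(z)\ge e^{-\alpha_1n}.$$
*If $f^k(z)=\psi_f(\zeta)$, then $g^k(z)=\psi_g(\zeta+O(e^{-2\Lambda n}))$. If moreover $G_f(z)=s_k$, then $\frac12\le r_g(z)/r_f(z)\le2$.*

*Proof.* Take $\alpha$ from Theorem D with $\eta=\Lambda$. We prove the first assertion whenever $r_f(z)\ge e^{-\alpha n}$. By Theorem D and (1), for $j\le p\le k$ the map $f^{p-j}$ is $Ce^{\Lambda n}$-Lipschitz on $D(f^j(z),e^{-\Lambda n}/4)$. Induction on $p$ gives
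$$|f^p(z)-g^p(z)|\le\sum_{j=1}^p\big|f^{p-j}(f(g^{j-1}(z)))-f^{p-j}(g^j(z))\big|\le Cne^{-3\Lambda n}\le e^{-2\Lambda n}.$$
Here the induction hypothesis keeps the arguments inside the discs for $j<p$, and for $j=p$ the map is the identity. The first assertion follows, since the Böttcher coordinate is uniformly Lipschitz in the point and the parameter on this range of potentials.

Put $\alpha_1=\alpha/2$ and suppose $G_f(z)=s_k$. By Harnack's inequality, the first assertion applies at every point of $D(z,r_f(z)/2)$. All these points therefore escape under $g$, so $r_g(z)\ge r_f(z)/2$. Also $G_g(z)=(1+o(1))s_k$, so the same argument applies with $f$ and $g$ exchanged. ∎

When the Julia set is disconnected, rays may branch as they are followed towards infinity. The next lemma bounds this branching.

Fix $g\in\mathcal B$, $\tau\in\mathbb R$ and integers $0\le m\le k$. For $0\le q\le m+1$ choose
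$$\lambda_q\in[0.6\,Td^q,\ 0.9\,Td^q]$$
at distance at least $1$ from the potential of every postcritical point of $g$. This is possible, because at most $d-1$ such potentials lie within distance $1$ of that interval. Then choose $w\in[1,2]$ so that no postcritical point lies on the boundary of any of the sets
$$N_q=\psi_g\big(\{\lambda_q\le\operatorname{Re}\zeta\le\lambda_{q+1},\ |\operatorname{Im}\zeta-\tau|\le w\}\big),\qquad 0\le q\le m .$$

A *tile of generation* $j$ is a component of some $g^{-j}(N_q)$. A *route* is a sequence $V_0,\dots,V_m$ in which $V_q$ is a component of $g^{-k}(N_q)$ and $V_q\cap V_{q+1}\ne\emptyset$. Note that $V_q$ lies in a box of level $k-q$ for $g$.

**Lemma 6.** *At most $(1+Ck)^{d-1}$ routes start at a given $V_0$.*

*Proof.* The components of $g^{-j}(\bigcup_qN_q)$ are closed Jordan discs, divided into tiles by disjoint crosscuts. So the adjacency graph of the tiles of one generation is a forest, and adjacent tiles share exactly one crosscut.

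Since $\lambda_{q+1}/\lambda_q<d^2$, each critical point lies in at most two forward images of a tile. Every tile therefore covers its $N_q$ with bounded degree, and has boundedly many neighbors.

We attach a code to each route. For each critical point $c$, consider the pairs $(i,q)$ with $i<k$, $q<m$ and $c\in g^i(V_q)$. If there are none, record nothing. Otherwise let $(i_c,q_c)$ be the pair with smallest $i$, and record $i_c$ and the tile $g^{i_c}(V_{q_c+1})$. This tile is a neighbor of the unique tile of generation $k-i_c$ containing $c$. So there are at most $(1+Ck)^{d-1}$ codes.

Suppose two different routes from $V_0$ have the same code. Choose $q$ with $V_q=V'_q$ and $V_{q+1}\ne V'_{q+1}$. Let $i<k$ be the largest integer with $g^i(V_{q+1})\ne g^i(V'_{q+1})$. The two crosscuts that these tiles share with $g^i(V_q)$ have the same image under $g$. Hence $g^i(V_q)$ contains a critical point $c$.

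We have $i_c\le i$. Comparing the potentials of $g^{k-i_c}(c)$ and $g^{k-i}(c)$ gives $q_c\ge q$. The images of the two routes under $g^{i_c}$ are simple paths in a forest, and they agree at positions $0$ and $q_c+1$. So they agree at position $q+1$. Applying $g^{i-i_c}$ contradicts the choice of $i$. ∎

## 5. Counting angles: proof of Theorem A

Let $E(n,\alpha)$ be the set of angles $t$ such that
$$r_f(\gamma(s_n))\ge e^{-\alpha n}$$
for some $f\in\mathcal B$ and some ray $\gamma$ of $f$ of angle $t$.

**Proposition 7.** *For every $\varepsilon\in(0,1)$ there is $\alpha>0$ such that, for large $n$, the set $E(n,\alpha)$ meets at most $e^{\varepsilon n}$ of the intervals $[jd^{-n},(j+1)d^{-n})$.*

*Proof.* Put $\Lambda=\varepsilon/(8d)$ and take $\alpha_1$ from Lemma 5. Set
$$\ell=\lfloor\kappa n\rfloor,\qquad\rho=C_0^{-2\ell-1},$$
where $\kappa>0$ is fixed so small that, for large $n$,
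$$\rho\,C_0^{-2\ell}\ge e^{-\alpha_1n},\qquad d^{2\ell}\le e^{\Lambda n}.$$

Fix $g\in\mathcal B$. Call a ray *admissible* if it belongs to some $f\in\mathcal B$ with $\|f-g\|\le e^{-4\Lambda n}$. A level $k\in[\ell,n]$ is *wide* for this ray if $r:=r_f(\gamma(s_k))\ge\rho$. By Lemma 1, all levels in $[\ell,2\ell]$ are wide.

The *address* of a wide level is the pair $(k,S)$, where $S$ is the half-open dyadic square that contains $\gamma(s_k)$ and has side in $(c_1r/2,c_1r]$. Here $c_1>0$ is a small constant.

**Claim.** *There is $A$, independent of $n$ and $g$, such that among admissible rays with a given address, the first $\ell$ digits of the angle in base $d$ take at most $n^A$ values.*

Fix an address $(k,S)$. Put $m=\ell$ if $k\ge2\ell$, and $m=k$ otherwise. Let $\gamma$ be an admissible ray with this address and with angle $t$.

By Lemma 1, $r_f\ge e^{-\alpha_1n}$ on $\gamma([s_k,s_{k-m}])$. For $k-m<j\le k$, apply Lemma 5 at level $j$ on $\gamma([s_j,s_{j-1}])$, and then apply $g^{k-j}$. This gives
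$$g^k(\gamma(s))=\psi_g\big(d^k(s+2\pi it)+O(e^{-\Lambda n})\big)\qquad(s_k\le s\le s_{k-m}).\tag{5}$$

Choose one ray with this address, of angle $t_*$, and put $\tau=2\pi d^kt_*$. Lemma 5 and (1) give $\operatorname{diam}g^k(S)\le Cc_1$. For small $c_1$ it follows that
$$g^k(S)\subset\psi_g\big(D(T+i\tau,\tfrac14)\big).$$
Construct the tiles of §4 for $g,\tau,k,m$. Then $S$ lies in a single tile $V_0$ over $N_0$. For every ray with this address, (5) shows that $2\pi d^kt$ is within $1/2$ of $\tau$ modulo $2\pi$.

By (5), the curve $g^k\circ\gamma$ runs successively through $N_0,\dots,N_m$. It passes from $N_q$ to $N_{q+1}$ inside the collar
$$\psi_g\big(\{|\operatorname{Re}\zeta-\lambda_{q+1}|<1,\ |\operatorname{Im}\zeta-\tau|<w\}\big).$$
This collar has no postcritical points, so it lifts univalently. Thus the tiles $V_q\ni\gamma(s_{k-q})$ form a route. By Lemma 6, there are at most $(1+Cn)^{d-1}$ possibilities for $V_m$. Fix one.

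*Case $k<2\ell$.* Here $m=k$, and $V_m$ is the $\psi_g$-image of a rectangle on which $\operatorname{Im}\zeta$ varies by at most $4d^{-k}$. It contains
$$\gamma(T)=\psi_g\big(T+2\pi it+O(e^{-2\Lambda n})\big).$$
So $t$ is confined to an interval of length at most $d^{-\ell}$, and its first $\ell$ digits take at most two values.

*Case $k\ge2\ell$.* Put $x=\gamma(s_{k-\ell})\in V_m$ and $r'=\min_{V_m}r_g$. By Lemmas 1 and 5, $\operatorname{diam}V_m\le Cr'$ and $r_f(x)\asymp r'$.

Let $k'\in[\ell,k-\ell]$ be the largest wide level in that range, and put $y=\gamma(s_{k'})$. No level in $(k',k-\ell]$ is wide. Lemma 1 therefore gives
$$|y-x|\le Cn\rho,\qquad r_f(y)\asymp\max\{r',\rho\}.$$
So the square of the new address has side comparable to $\max\{r',\rho\}$, and lies in a known disc of radius $Cn\max\{r',\rho\}$. Counting the choice of $k'$, there are at most $Cn^3$ possible new addresses.

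Each use of the second case lowers the level by at least $\ell$. After at most $n/\ell\le2/\kappa$ uses, we reach the first case. This proves the Claim.

Now put $\eta=\kappa\Lambda$, so that $e^{-\eta n}\ge\rho$ for large $n$. Take $\alpha$ from Theorem D. Suppose an admissible ray of angle $t$ has $r_f(\gamma(s_n))\ge e^{-\alpha n}$.

For each multiple $j$ of $\ell$ in $[0,n-\ell]$, the curve $s\mapsto f^j(\gamma(s/d^j))$ is an admissible ray of angle $d^jt$. By Theorem D, its point of level $n-j$ has $r_f\ge e^{-\eta n}$. This level is therefore wide, and there are at most $Cne^{2\eta n}$ possibilities for its address.

By the Claim, the digits $j+1,\dots,j+\ell$ of $t$ take at most $Cn^{A+1}e^{2\eta n}$ values. Hence the first $n$ digits take at most
$$\big(Cn^{A+1}e^{2\eta n}\big)^{2/\kappa}d^{\ell}\le e^{5\Lambda n}$$
values for large $n$.

Finally, let $g$ run over an $e^{-4\Lambda n}$-net of $\mathcal B$ with at most $Ce^{8(d-1)\Lambda n}$ elements. The total count is at most $e^{8d\Lambda n}=e^{\varepsilon n}$. ∎

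**Proof of Theorem A.** Put
$$E_{\mathcal B}=\bigcap_{\alpha>0}\ \limsup_{n\to\infty}E(n,\alpha).$$
By Proposition 7, its Hausdorff dimension is at most $\varepsilon/\log d$ for every $\varepsilon\in(0,1)$, so it is zero. Let $E$ be the union of the sets $E_{\mathcal B}$ over an exhausting sequence of balls, together with all their iterated images and preimages under $t\mapsto dt$. Then $E$ has dimension zero.

Let $t\notin E$, and fix a ball $\mathcal B$ of the sequence. There are $\alpha$ and $n_0$ such that $r_f(\gamma(s_n))<e^{-\alpha n}$ for all $n\ge n_0$, all $f\in\mathcal B$ and all rays of angle $t$. Summing the length bound of Lemma 1 proves the theorem, with $\beta=\alpha/\log d$. ∎

## 6. Proof of Theorem B

**Part 1.** Let $f\in\mathcal C$ and $p\in\mathcal P$ with $\|p-f\|\le1$. Every critical point of $p$ is within $C\|p-f\|^{1/(d-1)}$ of a critical point of $f$. The two orbits stay within distance $1$ for at least $C^{-1}\log(1/\|p-f\|)-C$ steps. Hence
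$$G_p^*\le C_1\|p-f\|^\nu$$
for constants $C_1,\nu>0$ depending only on $d$.

We may assume that $\delta=\|g-f\|$ is small. Put $s_*=C_1\delta^{\nu/2}$. For $s_*<s\le1$, the function $p\mapsto\psi_p(s+2\pi it)$ is holomorphic and uniformly bounded on the ball $\|p-f\|<\sqrt\delta$. The Schwarz lemma gives $|\gamma_f(s)-\gamma_g(s)|\le C\sqrt\delta$ for these $s$. Therefore
$$\sup_{0\le s\le1}|\gamma_f(s)-\gamma_g(s)|\le C\sqrt\delta+\operatorname{length}\gamma_f((0,s_*])+\operatorname{length}\gamma_g((0,s_*]).\tag{6}$$
Theorem A now gives Part 1.

**Part 2.** Take $\alpha$ from Proposition 7 with $\varepsilon=1/2<\log d$. The outer measure of $E(n,\alpha)$ decays exponentially. By Borel–Cantelli, almost every $t$ has the following property: for all large $n$ and all $j\le n^2$, we have $d^jt\notin E(n,\alpha)$.

For such a $t\notin E$, put
$$z_j=f^j(\gamma_f(0)),\qquad z_j'=g^j(\gamma_g(0)),\qquad \xi_j=z_j'-z_j,\qquad N=\lceil3\log(1/\delta)\rceil .$$
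The tails in (6) involve only levels $n\ge C^{-1}\log(1/\delta)$. For small $\delta$, these levels satisfy $n^2\ge N$. Applying (6) and Lemma 1 to the angles $d^jt$ gives
$$\max_{j\le N}|\xi_j|\le C\delta^\beta$$
for a fixed $\beta>0$.

The landing map of $f$ sends Lebesgue measure to the equilibrium measure $\mu_f$, and
$$\int\log|f'|\,d\mu_f=\log d+\sum_{f'(c)=0}G_f(c)=\log d .$$
By Birkhoff's theorem, for almost every $t$,
$$|(f^j)'(z_0)|=d^{\,j+o(j)},\qquad |f'(z_j)|=e^{o(j)} .$$

Write $\xi_{j+1}=A_j\xi_j+(g-f)(z_j')$, with $A_j=f'(z_j)+O(|\xi_j|)$. For $j<N$ we have $A_j/f'(z_j)=1+O(\delta^{\beta/2})$. Thus
$$A_0\cdots A_j=(1+o(1))\,(f^{j+1})'(z_0)$$
uniformly in $j<N$. Solving the recurrence gives
$$\xi_0=\frac{\xi_N}{A_0\cdots A_{N-1}}-\sum_{j<N}\frac{(g-f)(z_j')}{A_0\cdots A_j}.$$
The first term is $o(\delta)$, because $3\log d>1$. In the sum, $(g-f)(z_j')=(g-f)(z_j)+O(\delta^{1+\beta})$. Since $\sum_j|(f^j)'(z_0)|^{-1}$ converges, Part 2 follows. ∎

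## 7. Proof of Theorem C

### The coding

For $c\in\mathcal R(\theta)$, the dynamic rays of angles $\theta/2$ and $(\theta+1)/2$ meet at $0$ and cut the plane in two. Itineraries with respect to the two halves identify $J_c$ with $\Sigma$. The map $h_c$ is the inverse of this identification.

Let $\Theta=\{t:2^kt=\theta\text{ for some }k\ge1\}$. For $t\notin\Theta$, let $I(t)\in\Sigma$ be the itinerary of $t$ with respect to the corresponding half-circles. For every $c\in\mathcal R(\theta)$, the ray of angle $t$ is then smooth and lands at $h_c(I(t))$.

The map $I$ is continuous off the countable set $\Theta$ and has one-sided limits everywhere. It sends Lebesgue measure to Bernoulli measure, so its image is dense. By compactness of the circle, the image omits only one-sided limits at points of $\Theta$, which form a countable set.

A half-open dyadic interval of length $2^{-n}$ contains at most one solution of $2^kt=\theta$ for each $k\le n$. Its image under $I$ therefore lies in at most $n+1$ cylinders of length $n$. It follows that $I$ maps sets of Hausdorff dimension zero to sets of Hausdorff dimension zero.

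Thus every $\omega$ outside a set of dimension zero equals $I(t)$ for some $t\notin E\cup\Theta$. **Parts 1 and 2** follow from Theorem B.

For **Part 3**, write $f=f_{\hat c}$ and $J=J_{\hat c}$. Recall that $J$ is a dendrite exactly when it is locally connected and $K_f$ has empty interior.

### Uniform convergence implies a dendrite

Suppose $h_c\to h$ uniformly. Then $h$ is a continuous semiconjugacy, and $J_c\to h(\Sigma)$ in the Hausdorff metric.

*Local connectivity.* By Theorem B, the boundary values of $\psi_f$ agree almost everywhere with $h\circ I$. This function has one-sided limits at every point. A jump would give $\psi_f$, which is bounded near the boundary, different limits along different nontangential directions. This contradicts Lindelöf's theorem [Po].

So the boundary values agree almost everywhere with a continuous function. Hence $\psi_f$ extends continuously to the boundary, and $J$ is locally connected.

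*No Siegel discs.* Since $\hat c\in\partial\mathcal M$, there is no attracting cycle. Let $P$ be the cycle of Siegel centers, or the empty set if there is none. Periodic sequences are dense in $\Sigma$, so $h(\Sigma)\subset J\cup P$.

If $P\ne\emptyset$, it is a limit of cycles of $f_c$, and these lie in $J_c$. Thus $P\subset h(\Sigma)$. Then $h^{-1}(P)$ is nonempty, open and forward invariant, so it is all of $\Sigma$. This is impossible, because $h(I(t))\in J$ for almost every $t$. Hence $P=\emptyset$ and $h(\Sigma)\subset J$.

*No parabolic cycles.* Suppose $U$ is an attracting petal on which $f^p$ is conjugate to $w\mapsto w+1$ on a right half-plane. Since $h(\Sigma)\subset J$, each compact subset of $U$ escapes under $f_c$ when $c$ is close to $\hat c$.

Fix $z_0\in U$. By Harnack's inequality, a subsequence of $G_{f_c}/G_{f_c}(z_0)$ converges to a positive harmonic function $u$ on $U$. In the coordinate $w$ it satisfies $u(w+1)=2^pu(w)$. This relation extends $u$ to a nonconstant positive harmonic function on $\mathbb C$, contradicting Liouville's theorem.

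By Sullivan's theorem and the classification of Fatou components [Mi], $K_f$ has empty interior. So $J$ is a dendrite.

### A dendrite implies uniform convergence

Suppose $J$ is a dendrite. If the critical point is preperiodic, then $\hat c$ is semi-hyperbolic, and uniform convergence is [CK1, Theorem 1.3]. Assume that it is not preperiodic.

All cycles of $f$ are repelling, since a locally connected polynomial Julia set has no Cremer point [Mi]. We use two known facts.

- A locally connected quadratic Julia set without Siegel discs has trivial fibers with respect to rational rays [Sch, Proposition 3.6]. For a dendrite this means that every nondegenerate continuum in $J$ contains two points separated by a pair of rational rays landing together.
- Suppose a rational ray lands at a point that is eventually mapped to a repelling cycle without meeting the critical point. Then the ray and its landing point persist and move continuously for all nearby parameters. Such rays that land together continue to do so [DH; GM, Appendix B].

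Let $\gamma_{c,t}$ be the ray of $f_c$ of angle $t$. We claim that
$$\sup_{t\notin\Theta}\ \operatorname{diam}\gamma_{c,t}((0,s])\longrightarrow0\qquad\text{as } s\to0 \text{ and } c\to\hat c \text{ in } \mathcal R(\theta).\tag{7}$$

If not, a sequence of such tails converges to a nondegenerate continuum. By continuity of the Green function, this continuum lies in $K_f=J$. Two of its points are separated by a rational ray pair, which persists for nearby $c$. The tails then meet both sides of the perturbed pair. This is impossible, because distinct smooth rays are disjoint. This proves (7).

For fixed $s>0$, the points $\gamma_{c,t}(s)$ converge uniformly in $t$ as $c\to\hat c$. Together with (7), this shows that $h_c$ is uniformly Cauchy on the dense image of $I$, and hence on $\Sigma$. The limit is a continuous semiconjugacy into $K_f=J$. It is onto, because repelling cycles persist and are dense in $J$. ∎
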